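\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,esint}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathop{}\!{d}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\GL}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Efr}{E_{\mathrm{fr}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[The induced field in Ginzburg--Landau theory]
{Sharp bounds on the induced field\\ and the frozen-field approximation\\
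in Ginzburg--Landau theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q56, 82D55, 35P15, 42B25}
\keywords{Ginzburg--Landau functional, induced magnetic field, critical fields,
magnetic Neumann Laplacian, corners}

\begin{document}

\begin{abstract}
We study Ginzburg--Landau minimizers in an arbitrary bounded planar open set
under an arbitrary applied field. We prove that, in $L^2$, the induced field is
at most $\frac12\log\kappa+C$ times the superconducting density, with an
absolute constant $C$. Thus no sample screens more than the bulk first critical
field. Consequently, freezing the magnetic field changes the ground-state energy
by a relative error of at most $(\log\kappa+C)^2/(2\kappa^2)$, uniformly from
the Meissner phase to the normal phase. The factor $\frac12$ is optimal in both
estimates. In three dimensions we obtain bounds of the same order. This
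justifies, at fixed $\kappa$ and for samples of any size, the scalar models used
for bulk, surface and corner superconductivity.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $d\in\{2,3\}$, let $\Omega\subset\R^d$ be a bounded open set, and let
$\A\in L^2_{\mathrm{loc}}(\Omega;\R^d)$ be the potential of the applied magnetic
field. For $\kappa>0$, the Ginzburg--Landau functional is
\[
  \GL(\psi,\ba)
  =\int_\Omega\Bigl(\abs{(-i\nabla+\A+\ba)\psi}^2-\kappa^2\abs\psi^2
     +\frac{\kappa^2}2\abs\psi^4\Bigr)\dd x
   +\int_{\R^d}\abs{\curl\ba}^2\dd x .
\]
Here $\psi\in L^4(\Omega;\C)$ satisfies $(-i\nabla+\A)\psi\in L^2(\Omega)$, and
the induced potential $\ba$ belongs to
\[
  \Y=\{\ba\in H^1_{\mathrm{loc}}(\R^d;\R^d)\mid \curl\ba\in L^2(\R^d)\}.
\]
In the normalization of~\cite{FHbook}, a uniform field $H$ in the plane
corresponds to $\A=\kappa H\A_0$, where $\A_0(x)=\frac12(-x_2,x_1)$.

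We write
\[
  E=\inf_{\psi,\ba}\GL(\psi,\ba),\qquad \Efr=\inf_\psi\GL(\psi,0),
\]
and call $\Efr$ the frozen-field energy. Clearly $E\le\Efr\le0$. Unless a
dependence is indicated, the constants $C$, $C_0$, $C_1$ and $\kappa_0$ below are
absolute. In particular they do not depend on $\Omega$, $\A$ or $\kappa$.

\begin{theorem}\label{thm:field}
Let $d=2$ and $\kappa\ge1$. Every minimizer $(\psi,\ba)$ of $\GL$ satisfies
\begin{equation}\label{eq:L2}
  \norm{\curl\ba}_{L^2(\R^2)}
  \le\Bigl(\frac12\log\kappa+C_0\Bigr)\norm\psi_{L^4(\Omega)}^2
\end{equation}
and, for every $x\in\R^2$,
\begin{equation}\label{eq:local}
  \abs[\Big]{\fint_{B(x,1/\kappa)}\curl\ba}\le\frac12\log\kappa+2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:energy}
Let $d=2$ and $\kappa\ge\kappa_0$. For every $\Omega$ and every $\A$,
\begin{equation}\label{eq:energy}
  \Bigl(1+\frac{(\log\kappa+C)^2}{2\kappa^2}\Bigr)\Efr\le E\le\Efr .
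\end{equation}
There are disks and uniform fields, depending on $\kappa$, for which
\begin{equation}\label{eq:optimal}
  \frac E\Efr=1+\bigl(1+o(1)\bigr)\frac{\log^2\kappa}{2\kappa^2}
  \qquad(\kappa\to+\infty).
\end{equation}
The factor $\frac12$ in~\eqref{eq:L2} cannot be lowered either.
\end{theorem}

\begin{theorem}\label{thm:3d}
Let $d=3$ and $\kappa\ge\kappa_0$. For every $\Omega$, every $\A$ and every
minimizer $(\psi,\ba)$,
\[
  \Bigl(1+C\frac{\log^2\kappa}{\kappa^2}\Bigr)\Efr\le E\le\Efr,
  \qquad
  \norm{\curl\ba}_{L^2(\R^3)}\le C\log\kappa\,\norm\psi^2_{L^4(\Omega)} .
\]
The order $\kappa^{-2}\log^2\kappa$ is optimal.
\end{theorem}

\begin{remark}
Nothing is assumed about the regularity, the topology or the size of $\Omega$.
The error in~\eqref{eq:energy} is purely relative, so the estimate keeps its
strength when the energy is arbitrarily small, as it is near the third critical
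field.
\end{remark}

\begin{remark}
To leading order, $\frac12\log\kappa$ is the first critical field of a bulk
sample in the present units. Theorem~\ref{thm:field} says that no choice of
shape, holes or applied field leads to stronger screening at equilibrium. It is
a statement about minimizers: metastable Meissner states exist far above the
first critical field~\cite{SSbook}.
\end{remark}

The frozen functional $\GL(\cdot,0)$ underlies most of the theory of type-II
superconductors in strong fields. It is the high-$\kappa$ model of~\cite{CDGP}.
Its linearization is the magnetic Neumann Laplacian, and its versions on the
plane, the half-plane and sectors describe superconductivity in the bulk, along
the surface and at corners~\cite{FHbook,BF,CG}. Kachmar and
Sundqvist~\cite{KS} recently proved that every convex sector carries a bound
state. This removed the spectral hypothesis from the sector model. To draw
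conclusions about an actual superconductor from any of these models, one has to
show that the induced field can be neglected.

That step has been carried out for one geometry and one regime at a time, with
$\Omega$ fixed and $\kappa\to+\infty$. See~\cite{FH06} for smooth planar
domains, \cite{BF,CG} for corners, \cite{Attar} for variable fields
and~\cite{FK} for three dimensions. The usual tools are elliptic estimates for
the Ginzburg--Landau system, with constants depending on $\Omega$. For smooth
planar domains and $H$ comparable to $\kappa$, they give
$\norm{\curl\ba}_\infty=O(\kappa)$ for all solutions~\cite{AH,FHbook}. The size
$\log\kappa$ is familiar from the analysis near the first critical field by
Sandier and Serfaty~\cite{SSbook}, again in a fixed smooth domain. We have not
found in the literature an estimate of either kind that is uniform in the sample
and in the applied field.

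Our proofs use no elliptic theory on $\Omega$. We compare a minimizer with the
configurations obtained by inserting one vortex. This is Abrikosov's argument
for the first critical field, made exact by a decoupling identity of
Lassoued--Mironescu type~\cite{LM}. The difficulty is that the density may be
very small and may vary on many scales, so the size of the vortex has to depend
on its position. Below the core size we test the induced field against
Jacobians, an idea taken from~\cite{CLMS} and from Hyt\"onen~\cite{Hy}. Above
the core size we need an $L^2$ estimate that loses nothing in the coefficient of
$\log\kappa$. In three dimensions we replace the single vortex by the zero set
of a random function.

The three theorems are proved in Sections~\ref{sec:field}--\ref{sec:3d}.
Applications are collected in Section~\ref{sec:applications}.

\section{Proof of Theorem~\ref{thm:field}}\label{sec:field}

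\subsection{Minimizers and an insertion inequality}\label{sec:minimizers}

We begin with some facts valid for $d=2,3$. Every $F\in L^2(\R^d)$, divergence
free if $d=3$, is the curl of a potential with $\norm{\nabla\ba}_2=\norm F_2$.
Two elements of $\Y$ with the same curl differ by $\nabla\theta$, with
$\theta\in H^2_{\mathrm{loc}}$, and this gradient is absorbed by the phase
$e^{i\theta}$. After subtracting a constant vector we may thus assume, for a
fixed ball $B\supset\Omega$, that
\begin{equation}\label{eq:gauge}
  \norm{\nabla\ba}_2=\norm{\curl\ba}_2,\qquad
  \norm\ba_{H^1(B)}\le C_B\norm{\curl\ba}_2 .
\end{equation}
Replacing $\psi$ by $\psi/\max(1,\abs\psi)$ lowers the energy, strictly unless
$\abs\psi\le1$. With these two normalizations, a minimizing sequence $\psi_n$ is
bounded in $H^1_{\mathrm{loc}}(\Omega)$. Along a subsequence, $\psi_n$ converges
almost everywhere and $\ba_n$ converges in $L^2(\Omega)$. By lower
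semicontinuity a minimizer exists. Every minimizer satisfies $\abs\psi\le1$.

Fix a minimizer and put
\[
  \Pi=-i\nabla+\A+\ba,\qquad w=\abs\psi^2,\qquad
  \bj=\re(\overline\psi\,\Pi\psi),\qquad F=\curl\ba .
\]
We extend $w$ by zero to $\R^d$. Varying $\psi$ in the direction $\chi\psi$, with
$\chi$ real and Lipschitz, and varying $\ba$ in the direction $\bv\in\Y$, we get
\begin{gather}
  \int_\Omega\Bigl(\chi\abs{\Pi\psi}^2+\frac12\nabla\chi\cdot\nabla w\Bigr)
  =\kappa^2\int_\Omega\chi(w-w^2),\label{eq:EL1}\\
  \int_\Omega\bj\cdot\bv=-\int_{\R^d}F\cdot\curl\bv .\label{eq:EL2}
\end{gather}
The choice $\chi=1$ gives
\begin{equation}\label{eq:virial}
  \abs E=\frac{\kappa^2}2\norm w_2^2-\norm F_2^2 .
\end{equation}
If $w=0$, then $F=0$ and there is nothing to prove. For the rest of this section
we assume $d=2$ and $w\ne0$.

\begin{lemma}\label{lem:insertion}
Let $g\colon\R^2\to\C$ be bounded and Lipschitz, and let $\bc\in\Y$. Assume that
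$\bj_g=\re\bigl(\overline g(-i\nabla+\bc)g\bigr)$ belongs to $\Y$, and set
$\mu=\curl(\bj_g-\bc)$. Then
\begin{equation}\label{eq:insertion}
  2\abs[\Big]{\int F\mu}
  \le\int\Bigl(w\abs{(-i\nabla+\bc)g}^2
     +\frac{\kappa^2}2w^2(1-\abs g^2)^2+\abs{\curl\bc}^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\overline\psi\,\Pi\psi=\bj-\frac i2\nabla w$, we have
\[
  \abs{(\Pi+\bc)(g\psi)}^2
  =\abs g^2\abs{\Pi\psi}^2+\frac12\nabla\abs g^2\cdot\nabla w
   +w\abs{(-i\nabla+\bc)g}^2+2\bj\cdot\bj_g .
\]
Use~\eqref{eq:EL1} with $\chi=\abs g^2-1$ and~\eqref{eq:EL2} with $\bv=\bj_g$.
This shows that $\GL(g\psi,\ba+\bc)-\GL(\psi,\ba)$ equals the right-hand side
of~\eqref{eq:insertion} minus $2\int F\mu$. The difference is non-negative by
minimality. Passing to $(\overline g,-\bc)$ changes the sign of $\mu$ and leaves
the right-hand side unchanged.
\end{proof}

\subsection{Inserting one vortex}

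For a function $f$ we write $\langle f\rangle_r(x)$ for its mean over $B(x,r)$.

\begin{lemma}\label{lem:vortex}
For $x\in\R^2$ and $0<\rho\le R$, with all means taken at $x$,
\[
  \abs{\langle F\rangle_\rho}
  \le\frac12\int_\rho^R\langle w\rangle_r\frac{\dd r}r
   +\frac{\langle w\rangle_\rho+\langle w\rangle_R}4+\langle w\rangle_{2R}
   +\frac{\kappa^2}{8\pi}\int_{B(x,\rho)}w^2+\frac1{3R^2}.
\]
\end{lemma}

\begin{proof}
In polar coordinates $(r,\vartheta)$ centered at $x$, take
\[
  g=\min(r/\rho,1)\,e^{i\vartheta},\qquad \bc=-\beta(r)\nabla\vartheta .
\]
Here $\beta=0$ for $r\le R$, $\beta=(r^2-R^2)/(3R^2)$ for $R\le r\le2R$, and
$\beta=1$ for $r\ge2R$. The field $\bj_g=\abs g^2(1-\beta)\nabla\vartheta$ is
Lipschitz with compact support, and $\bj_g-\bc=\abs g^2\nabla\vartheta$. Hence
$\mu=2\rho^{-2}\mathbf 1_{B(x,\rho)}$, and the left-hand side
of~\eqref{eq:insertion} is $4\pi\abs{\langle F\rangle_\rho}$.

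The function $\abs{(-i\nabla+\bc)g}^2$ equals $2\rho^{-2}$ for $r<\rho$ and
$r^{-2}$ for $\rho<r<R$. It is at most $R^{-2}$ for $R<r<2R$, and it vanishes
for $r>2R$. The mean of $w$ over the circle of radius $r$ is
$\langle w\rangle_r+\frac r2\partial_r\langle w\rangle_r$. Therefore
\[
  \int w\abs{(-i\nabla+\bc)g}^2
  \le2\pi\int_\rho^R\langle w\rangle_r\frac{\dd r}r
    +\pi\langle w\rangle_\rho+\pi\langle w\rangle_R+4\pi\langle w\rangle_{2R}.
\]
Finally, $(1-\abs g^2)^2\le\mathbf 1_{B(x,\rho)}$ and
$\int\abs{\curl\bc}^2=4\pi/(3R^2)$.
\end{proof}

Since $w\le1$, the choice $\rho=1/\kappa$, $R=1$ proves~\eqref{eq:local}. It
remains to prove~\eqref{eq:L2}.

\subsection{Oscillation of the induced field}

For a square $Q$, let $\ell(Q)$ be its side length, $tQ$ its concentric dilate,
and $F_Q$ the mean of $F$ over $Q$. We denote the uncentered Hardy--Littlewood
maximal operator by $\M$.

We use two classical results. By Bogovski\u\i's theorem~\cite{Bog}, every
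$\varphi\in L^6(Q)$ with mean zero equals $\Div\bv$ for some
$\bv\in W^{1,6}_0(Q;\R^2)$ with $\norm{\nabla\bv}_6\le C\norm\varphi_6$. The
Fefferman--Stein inequality~\cite{FS}, in its local form, states that
\[
  \norm{F-F_Q}_{L^2(Q)}\le C\norm{F^\#}_{L^2(Q)},\qquad
  F^\#(x)=\sup_{x\in P\subset Q}\fint_P\abs{F-F_P},
\]
where $P$ runs over squares. Its global form is
$\norm F_2\le C\norm{F^\#}_2$ for $F\in L^2(\R^d)$, with the supremum taken over
all balls containing $x$.

Call a square $Q$ \emph{good} if
\begin{equation}\label{eq:good}
  \kappa^2\ell(Q)\norm w_{L^2(3Q)}\le1,
\end{equation}
and \emph{bad} otherwise.

\begin{lemma}\label{lem:oscillation}
If $Q$ is good, then $\norm{F-F_{2Q}}_{L^2(2Q)}\le C\kappa^{-2}\ell(Q)^{-1}$.
\end{lemma}

\begin{proof}
Let $f,h\in C_c^\infty(\R^2)$ be real. Apply Lemma~\ref{lem:insertion} with
$\bc=0$ and $g=1+t(h+if)$, so that $\mu=2t^2\nabla h\times\nabla f$. Divide by
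$t^2$, let $t\to0$, and then optimize over multiples of $f$. We obtain
\begin{equation}\label{eq:second}
  2\abs[\Big]{\int F\,\nabla h\times\nabla f}
  \le\Bigl(\int w\abs{\nabla f}^2\Bigr)^{1/2}
     \Bigl(\int w\abs{\nabla h}^2+2\kappa^2\int w^2h^2\Bigr)^{1/2}.
\end{equation}
Let $P\subset2Q$ be a square with center $y$. Then $P^*=\frac32P$ lies in $3Q$.
Take $h=(x_k-y_k)\zeta$ for $k=1,2$, where the cut-off $\zeta$ equals one on $P$,
is supported in $P^*$, and satisfies $\abs{\nabla\zeta}\le C/\ell(P)$. Take for
$f$ the components of a field $\bv\in C_c^\infty(P;\R^2)$. This gives
\[
  \abs[\Big]{\int F\Div\bv}
  \le C\Bigl(\int_Pw\abs{\nabla\bv}^2\Bigr)^{1/2}
      \Bigl(\int_{P^*}w+\kappa^2\abs P\int_{P^*}w^2\Bigr)^{1/2}.
\]
By density the same holds for $\bv\in W_0^{1,6}(P)$.

Let $\sigma$ be the sign of $F-F_P$, and solve $\Div\bv=\sigma-\sigma_P$ with
$\fint_P\abs{\nabla\bv}^6\le C$. The left-hand side becomes
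$\int_P\abs{F-F_P}$. By H\"older's inequality,
\[
  \fint_P\abs{F-F_P}
  \le C\Bigl(\fint_{P^*}w^{3/2}\Bigr)^{2/3}+C\kappa^2\int_{3Q}w^2 .
\]
Thus, on $2Q$,
\[
  F^\#\le C\bigl(\M(w^{3/2}\mathbf 1_{3Q})\bigr)^{2/3}
         +C\kappa^2\norm w^2_{L^2(3Q)} .
\]
The Fefferman--Stein inequality and the boundedness of $\M$ on $L^{4/3}$ yield
\[
  \norm{F-F_{2Q}}_{L^2(2Q)}
  \le C\norm w_{L^2(3Q)}\bigl(1+\kappa^2\ell(Q)\norm w_{L^2(3Q)}\bigr).
\]
The claim now follows from~\eqref{eq:good}.
\end{proof}

\subsection{The choice of the core radius}

We use a stopping rule of Fefferman--Phong type. A dyadic subsquare of a good
dyadic square is good. All sufficiently small squares are good, because
$w\le1$. All sufficiently large dyadic squares through a given point are bad,
because $w\ne0$. Hence the maximal good dyadic squares form a partition
$\mathcal Q$ of $\R^2$. Define
\[
  \rho(x)=\frac{\ell(Q)}2,\qquad m(x)=\frac1{\kappa^2\rho(x)^2}
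  \qquad\text{for }x\in Q\in\mathcal Q .
\]

\begin{lemma}\label{lem:radius}
We have $\norm m_2\le C\norm w_2$. Moreover, the function
$\widetilde F(x)=\langle F\rangle_{\rho(x)}(x)$ satisfies
$\norm{F-\widetilde F}_2\le C\norm w_2$.
\end{lemma}

\begin{proof}
The parent of a square in $\mathcal Q$ is bad. Therefore
\[
  \norm m_2^2=16\sum_{Q\in\mathcal Q}\kappa^{-4}\ell(Q)^{-2}
  \le C\sum_{P\text{ bad, dyadic}}\kappa^{-4}\ell(P)^{-2}.
\]
There is a smallest size of bad dyadic squares, and there are finitely many of
each size. Go through them in order of increasing size, and select $P$ whenever
$3P$ is disjoint from $3P'$ for all previously selected $P'$.

For every bad $P$ there is a selected $P'$ with $\ell(P')\le\ell(P)$ and
$3P\cap3P'\ne\emptyset$. For a given $P'$, at most $49$ squares $P$ of each size
have this property. Summing a geometric series, and using that the selected
squares are bad and have disjoint triples, we find
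\[
  \norm m_2^2\le C\sum_{P'\text{ selected}}\kappa^{-4}\ell(P')^{-2}
  \le C\sum_{P'\text{ selected}}\int_{3P'}w^2\le C\norm w_2^2 .
\]

If $x\in Q\in\mathcal Q$, then $B(x,\rho(x))\subset2Q$.
Lemma~\ref{lem:oscillation} gives $\abs{\widetilde F(x)-F_{2Q}}\le Cm(x)$, and
then $\norm{F-\widetilde F}_{L^2(Q)}\le C\norm m_{L^2(Q)}$. Sum the squares of
these inequalities over $\mathcal Q$.
\end{proof}

\subsection{Summing over the scales}

Put $\Lambda=\max(m,\M w)$, so that $\norm\Lambda_2\le C\norm w_2$. Define
\[
  R(x)=\Lambda(x)^{-1/2},\qquad
  S(x)=\int_{R(x)/\kappa}^{R(x)}\langle w\rangle_r(x)\frac{\dd r}r .
\]
Apply Lemma~\ref{lem:vortex} at $x$, with inner radius $\rho(x)$ and outer
radius $\max(R(x),\rho(x))$. Since $\Lambda\ge m$, we have
$\rho(x)\ge R(x)/\kappa$, so the integral over $r$ is at most $S(x)$.
By~\eqref{eq:good}, $\kappa^2\int_{B(x,\rho(x))}w^2\le m(x)$. Consequently,
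\begin{equation}\label{eq:pointwise}
  \abs{\widetilde F}\le\frac12S+2\Lambda .
\end{equation}
The obvious bound $S\le(\log\kappa)\Lambda$ would lose a constant factor. The
next lemma avoids this loss.

\begin{lemma}\label{lem:window}
$\norm S_2\le(\log\kappa+\frac12)\norm w_2+\frac12\norm\Lambda_2$.
\end{lemma}

\begin{proof}
Write $L=\log\kappa$. For $r>0$, split $w=w_r^-+w_r^0+w_r^+$. The three terms
are the restrictions of $w$ to the sets
\[
  \{w\le(\kappa r)^{-2}\},\qquad\{(\kappa r)^{-2}<w\le r^{-2}\},\qquad
  \{w>r^{-2}\}.
\]
Split $S=S^-+S^0+S^+$ accordingly. First,
\[
  S^-\le\int_{R/\kappa}^{+\infty}(\kappa r)^{-2}\frac{\dd r}r=\frac\Lambda2 .
\]
Next, use the Cauchy--Schwarz inequality in $r$ and the fact that averaging is a
contraction on $L^2$. Each positive value of $w$ is retained in $w_r^0$ for a
set of radii of logarithmic length $L$. Hence
\[
  \norm{S^0}_2^2\le L\int_0^{+\infty}\norm{w_r^0}_2^2\frac{\dd r}r
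  =L^2\norm w_2^2 .
\]
Finally, $\Lambda(x)<r^{-2}$ whenever $r<R(x)$. Therefore
\[
  \int\Lambda S^+\le\int_0^{+\infty}r^{-2}\norm{w_r^+}_1\frac{\dd r}r
  =\frac12\norm w_2^2 .
\]
Multiply $S=S^-+S^0+S^+$ by $S$ and integrate. Using $S\le L\Lambda$ in the last
term, we obtain
\[
  \norm S_2^2\le\norm S_2\Bigl(\frac12\norm\Lambda_2+L\norm w_2\Bigr)
               +\frac L2\norm w_2^2 .
\]
If $\norm S_2\le L\norm w_2$, we are done. Otherwise, divide by $\norm S_2$.
\end{proof}

Combining~\eqref{eq:pointwise} with Lemmas~\ref{lem:radius}
and~\ref{lem:window} gives $\norm F_2\le(\frac12\log\kappa+C_0)\norm w_2$. This
completes the proof of Theorem~\ref{thm:field}.

\section{Proof of Theorem~\ref{thm:energy}}\label{sec:energy}

\subsection{Switching on the screening}

For $0<s\le1$, let $\GL_s$ be the functional $\GL$ with its last integral
divided by $s$. Put $e(s)=-\inf\GL_s$, so that $e(1)=\abs E$ and
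$e(s)\ge\abs\Efr$. Let $(\psi_s,\ba_s)$ be a minimizer, with density $w_s$ and
induced field $F_s$.

The dilation $x\mapsto\sqrt s\,x$ turns $\GL_s$ into the functional $\GL$ on
$\sqrt s\,\Omega$, with parameter $\kappa/\sqrt s$ and a rescaled applied
potential. The $L^2$ norms of the density and of the induced field become
$s^{1/2}\norm{w_s}_2$ and $s^{-1/2}\norm{F_s}_2$. Since
Theorem~\ref{thm:field} holds for every sample, it gives
\[
  \norm{F_s}_2\le sL_s\norm{w_s}_2,\qquad
  L_s=\frac12\log\kappa+C_0+\frac14\log\frac1s .
\]
By~\eqref{eq:virial}, $e(s)\ge(\kappa^2/2-sL_s^2)\norm{w_s}_2^2$. One checks
directly that
\[
  sL_s^2\le(L_1+1)^2,\qquad
  \int_0^1L_s^2\dd s=L_1^2+\frac{L_1}2+\frac18\le(L_1+1)^2 .
\]
Put $\delta=2(L_1+1)^2/\kappa^2$, and take $\kappa_0$ so large that
$\delta\le1/4$. Then
\begin{equation}\label{eq:Fs}
  \frac{\norm{F_s}_2^2}{s^2}\le\frac{2L_s^2}{\kappa^2(1-\delta)}\,e(s).
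\end{equation}

The function $e$ is convex in $1/s$, and therefore locally Lipschitz. Using
$(\psi_s,\ba_s)$ as a trial state at nearby parameters shows that
$e'(s)=\norm{F_s}_2^2/s^2$ wherever the derivative exists. Gr\"onwall's lemma
and~\eqref{eq:Fs} yield
\[
  e(1)\le e(0^+)\exp\frac\delta{1-\delta}\le e(0^+)(1+\delta+3\delta^2).
\]

It remains to identify $e(0^+)$. Since $\inf\GL_s\le0$, both the kinetic energy
of the minimizer and $\norm{F_s}_2^2/s$ are at most $\kappa^2\abs\Omega/2$. In
the gauge~\eqref{eq:gauge}, $\ba_s\to0$ in $L^2(\Omega)$ as $s\to0$. As
$\abs{\psi_s}\le1$, we get
\[
  \Efr\le\GL(\psi_s,0)\le-e(s)+o(1).
\]
Hence $e(0^+)=\abs\Efr$. Finally,
$\delta=(\log\kappa+2C_0+2)^2/(2\kappa^2)$, and the term $3\delta^2$ is absorbed
by increasing the constant. This proves~\eqref{eq:energy}.

\subsection{Optimality}\label{sec:optimality}

We use the energy asymptotics of Sandier and Serfaty in the mixed
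phase~\cite[Chapter~8]{SSbook}. If $D$ is the unit disk and
$\abs{\log\varepsilon}\ll h\ll\varepsilon^{-2}$ as $\varepsilon\to0$, then
\[
  \min_{u,\mathbf B}\int_D\Bigl(\abs{(-i\nabla+\mathbf B)u}^2
    +\frac{(1-\abs u^2)^2}{2\varepsilon^2}+(\curl\mathbf B-h)^2\Bigr)
  \sim\abs D\,h\log\frac1{\varepsilon\sqrt h}.
\]
In particular, this is a lower bound when $\mathbf B=h\A_0$ is fixed.

Let $\Omega=\kappa D$ and $\A=b\A_0$, with $b=\frac12\log\kappa$. Rescaling to
$D$ gives $\varepsilon=\kappa^{-2}$ and $h=b\kappa^2$, which lie in the above
range. Thus
\[
  \Efr\ge\abs\Omega\Bigl(-\frac{\kappa^2}2
          +\Bigl(\frac12-o(1)\Bigr)\log^2\kappa\Bigr).
\]
On the other hand, take $\psi=1$ and the azimuthal potential with
$\curl\ba=-b\mathbf 1_\Omega$. Then $\A+\ba=0$ in $\Omega$, and
\begin{equation}\label{eq:meissner}
  E\le\GL(1,\ba)=\abs\Omega\Bigl(-\frac{\kappa^2}2+\frac14\log^2\kappa\Bigr).
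\end{equation}
Therefore $\Efr-E\ge(\frac14-o(1))\abs\Omega\log^2\kappa$. By~\eqref{eq:energy},
$\Efr<0$, and clearly $\abs\Efr\le\kappa^2\abs\Omega/2$. Together
with~\eqref{eq:energy}, this proves~\eqref{eq:optimal}.

If~\eqref{eq:L2} held with $\theta\log\kappa$ in place of $\frac12\log\kappa$,
for some $0<\theta<\frac12$, the previous subsection would give
$E/\Efr\le1+(2\theta^2+o(1))\kappa^{-2}\log^2\kappa$. This
contradicts~\eqref{eq:optimal} and completes the proof of
Theorem~\ref{thm:energy}.

\section{Proof of Theorem~\ref{thm:3d}}\label{sec:3d}

Here $d=3$. We convert a minimizer $(\psi,\ba)$ into a trial state for the
frozen functional. The induced potential will be represented by a map into a
space of high dimension, in the spirit of the universal connections of
Narasimhan and Ramanan~\cite{NR}. We keep the notation $w$ and $F$, and we may
again assume that $w\ne0$.

\subsection{Magnetic fields as sums of Jacobians}

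For $G\in C_c^\infty(\R^3;\C^N)$, set
\[
  \ba_G=\sum_{k=1}^N\im(\overline{G_k}\nabla G_k).
\]
The following lemma is a weighted version, for divergence-free fields, of
Hyt\"onen's theorem that Jacobians span $L^p$~\cite{Hy}.

\begin{lemma}\label{lem:jacobian}
There are maps $G^{(n)}\in C_c^\infty(\R^3;\C^{N_n})$ such that
\[
  \curl\ba_{G^{(n)}}\to F\ \text{ in }L^2,\qquad
  \int w\abs{\nabla G^{(n)}}^2\le C_1\norm w_2\norm F_2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of divergence-free fields in $L^2$. Let
$\mathcal C\subset\mathcal H$ consist of all $\curl\ba_G$ with
$\int w\abs{\nabla G}^2\le1$ and $N$ arbitrary. This set contains $0$. It is
convex, as one sees by forming $(\sqrt t\,G,\sqrt{1-t}\,G')$. By homogeneity, it
is enough to show that its closure contains the ball of radius
$1/(C_1\norm w_2)$. By the Hahn--Banach theorem, it is enough to show that
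$\norm\Phi_2\le C_1\norm w_2$ for every $\Phi\in\mathcal H$ with
$\sup_{X\in\mathcal C}\int\Phi\cdot X\le1$.

For such a $\Phi$, take $G=f+ih$, for which $\curl\ba_G=2\nabla f\times\nabla h$.
After rescaling $f$ and $h$, we get
\[
  \abs[\Big]{\int\Phi\cdot(\nabla f\times\nabla h)}
  \le\Bigl(\int w\abs{\nabla f}^2\Bigr)^{1/2}
     \Bigl(\int w\abs{\nabla h}^2\Bigr)^{1/2}.
\]
Put $W=(\M w^{3/2})^{2/3}$. Let $B$ be a ball, and choose for $h$ cut-off
coordinate functions, as in Lemma~\ref{lem:oscillation}. Since
$\curl\bv=\sum_k\nabla v_k\times e_k$, H\"older's inequality gives
\begin{equation}\label{eq:curlv}
  \abs[\Big]{\int\Phi\cdot\curl\bv}
  \le C\abs B\,W(x)\Bigl(\fint_B\abs{\nabla\bv}^6\Bigr)^{1/6}
\end{equation}
for all $x\in B$ and $\bv\in W_0^{1,6}(B;\R^3)$.

We claim that $\Phi^\#\le CW$. By translation and dilation, it suffices to
estimate the mean oscillation over the unit ball $B_1$. Choose a vector field
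$\varphi$ supported in $B_1$, with mean zero and $\abs\varphi\le2$, such that
$\int\Phi\cdot\varphi=\int_{B_1}\abs{\Phi-\Phi_{B_1}}$. Let
$\bv=\curl(-\Delta)^{-1}\varphi$. Then $\curl\bv-\varphi$ is a gradient in
$L^2$, and hence orthogonal to $\Phi$. We have
$\norm\bv_\infty+\norm{\nabla\bv}_6\le C$ by the Calder\'on--Zygmund inequality.
Since $\varphi$ has mean zero,
\[
  \abs{\bv(y)}\le C\abs y^{-3},\qquad\abs{\nabla\bv(y)}\le C\abs y^{-4}
  \qquad(\abs y\ge2).
\]
A smooth dyadic partition of unity therefore splits $\bv=\sum_{k\ge0}\bv_k$,
with the gradients converging in $L^2$. Here $\bv_k$ is supported in
$B_{2^{k+2}}$, and
$(\fint_{B_{2^{k+2}}}\abs{\nabla\bv_k}^6)^{1/6}\le C2^{-4k}$.
By~\eqref{eq:curlv},
\[
  \int\Phi\cdot\varphi\le CW(x)\sum_{k\ge0}2^{3k}2^{-4k}\qquad(x\in B_1).
\]
This proves the claim. The Fefferman--Stein and maximal inequalities now give
$\norm\Phi_2\le C\norm W_2\le C_1\norm w_2$.
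\end{proof}

\subsection{A random trial state}

Set
\[
  K=\int_0^{+\infty}\frac{e^{-\tau}}{\tau+\kappa^{-2}}\dd\tau
   \le1+\log(1+\kappa^2),\qquad p=1-\frac K{\kappa^2}.
\]

\begin{lemma}\label{lem:random}
For all $G\in C_c^\infty(\R^3;\C^N)$, all admissible $u$ and all $t>0$,
\[
  \Efr\le tp\int_\Omega\Bigl(\abs{(-i\nabla+\A+\ba_G)u}^2-\kappa^2\abs u^2
     +\frac{t\kappa^2}2\abs u^4+\frac Kp\abs{\nabla G}^2\abs u^2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $f(\zeta)=\sum_{n\in\mathbb N_0^N}\xi_n\zeta^n/\sqrt{n!}$, where the $\xi_n$
are independent standard complex Gaussians. This is the Gaussian entire function
on $\C^N$ (see~\cite{HKPV} for $N=1$). It is almost surely entire, and
$\mathbb E\,f(\zeta)\overline{f(\zeta')}=e^{\zeta\cdot\overline{\zeta'}}$. Define
\[
  Z=e^{-\abs G^2/2}f(G),\qquad
  X_k=e^{-\abs G^2/2}\bigl((\partial_kf)(G)-\overline{G_k}f(G)\bigr).
\]
Differentiating the covariance shows that, at each point $x$, the variables
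$Z,X_1,\dots,X_N$ are independent standard complex Gaussians. By the chain rule,
\[
  \nabla Z=i\ba_GZ+Y,\qquad Y=\sum_kX_k\nabla G_k .
\]
At each point, $Y$ is centered and independent of $Z$, and
$\mathbb E\abs Y^2=\abs{\nabla G}^2$.

Let $T(z)=z(\abs z^2+\kappa^{-2})^{-1/2}$. Its real differential satisfies
\[
  T'(z)[iz]=iT(z),\qquad
  \abs{T'(z)[y]}^2\le\frac{\abs y^2}{\abs z^2+\kappa^{-2}} .
\]
Since $\abs Z^2$ is exponentially distributed, we have
\[
  \mathbb E(\abs Z^2+\kappa^{-2})^{-1}=K,\qquad
  \mathbb E\abs{T(Z)}^4\le\mathbb E\abs{T(Z)}^2=p .
\]
Almost surely $T(Z)$ is smooth and bounded, so $T(Z)u$ is admissible. Moreover,
\[
  (-i\nabla+\A)\bigl(T(Z)u\bigr)=T(Z)(-i\nabla+\A+\ba_G)u-iu\,T'(Z)[Y].
\]
When we square and take expectations, the cross term vanishes, because it is
real-linear in $Y$. Hence
\[
  \mathbb E\abs[\big]{(-i\nabla+\A)\bigl(T(Z)u\bigr)}^2
  \le p\abs{(-i\nabla+\A+\ba_G)u}^2+K\abs{\nabla G}^2\abs u^2 .
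\]
The lemma follows from $\Efr\le\mathbb E\,\GL(\sqrt t\,T(Z)u,0)$.
\end{proof}

\subsection{End of the proof}

Take $G^{(n)}$ from Lemma~\ref{lem:jacobian}. By~\eqref{eq:gauge}, we can write
$\ba-\ba_{G^{(n)}}=\nabla\theta_n+\mathbf r_n$, where $\mathbf r_n\to0$ in
$L^2(\Omega)$. Apply Lemma~\ref{lem:random} to $u=e^{i\theta_n}\psi$ and let
$n\to+\infty$. Since $\abs\psi\le1$, we obtain
\[
  \Efr\le tp\Bigl(\norm{\Pi\psi}_2^2-\kappa^2\norm\psi_2^2
    +\frac{t\kappa^2}2\norm w_2^2+\frac{C_1K}p\norm w_2\norm F_2\Bigr).
\]
The last term is at most $\frac12\norm F_2^2+\frac{C_1^2K^2}{2p^2}\norm w_2^2$.
Choose $t=1-C_1^2K^2/(p\kappa)^2$, which is positive for $\kappa\ge\kappa_0$.
Write $1/(tp)=1+\delta$, so that $0<\delta\le C\kappa^{-2}\log^2\kappa$. Then
\[
  (1+\delta)\Efr\le E-\frac12\norm F_2^2 .
\]
This contains the energy estimate. Since $E\le\Efr$, it also gives
$\norm F_2^2\le2\delta\abs E$. By~\eqref{eq:virial},
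$\norm F_2^2\le\delta\kappa^2\norm w_2^2$, which is the bound on the induced
field.

For optimality, take the cylinder of height $\tau$ over the disk of
Section~\ref{sec:optimality}, with the field along its axis. Dropping the axial
derivative shows that $\Efr$ is at least $\tau$ times the planar frozen-field
energy. The potential used in~\eqref{eq:meissner} is $O(\abs x^{-1})$ at
infinity, so it can be cut off at an arbitrarily small cost $\eta>0$. Cutting it
off also in the axial direction, outside the cylinder, shows that $E/\tau$ is at
most the right-hand side of~\eqref{eq:meissner} plus $\eta+O(1/\tau)$ as
$\tau\to+\infty$. For small $\eta$ and large $\tau$, we get
$E/\Efr\ge1+(\frac12-o(1))\kappa^{-2}\log^2\kappa$. This completes the proof of
Theorem~\ref{thm:3d}.

\section{Applications}\label{sec:applications}

In the first two subsections, $d=2$ and $\kappa\ge\kappa_0$. We write
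$\delta(\kappa)=(\log\kappa+C)^2/(2\kappa^2)$.

\subsection{Corner superconductivity at fixed $\kappa$.}

Let $\Omega_\alpha$ be the infinite sector of opening $\alpha$. Let
$\lambda(\alpha)$ be the bottom of the spectrum of its magnetic Neumann
Laplacian with unit field, and let $\Theta_0=\lambda(\pi)$ be the de Gennes
constant. For $0<\mu<\Theta_0$, put
\[
  E_\alpha(\mu)=\inf_u\int_{\Omega_\alpha}
   \Bigl(\abs{(-i\nabla+\A_0)u}^2-\mu\abs u^2+\frac\mu2\abs u^4\Bigr).
\]
This energy is negative exactly when $\lambda(\alpha)<\mu$.

Let $\Omega$ be a convex polygon with angles $\alpha_j$, and let
$\A=\kappa H\A_0$. Bonnaillie-No\"el and Fournais~\cite{BF} proved that
$E\to\sum_jE_{\alpha_j}(\mu)$ if $\kappa\to+\infty$ and $\kappa/H\to\mu<\Theta_0$.
Their hypothesis $\lambda(\alpha_j)<\Theta_0$ holds by~\cite{KS}. By
Theorem~\ref{thm:energy}, $\Efr$ has the same limit.

Now keep $\kappa$ and $H>\kappa/\Theta_0$ fixed, and enlarge the sample. The
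frozen-field energy of $R\Omega$ with parameters $(\kappa,H)$ equals that of
$\Omega$ with parameters $(R\kappa,RH)$. A second use of
Theorem~\ref{thm:energy} therefore gives
\[
  \bigl(1+\delta(\kappa)\bigr)\sum_jE_{\alpha_j}(\kappa/H)
  \le\liminf_{R\to+\infty}E(R\Omega)
  \le\limsup_{R\to+\infty}E(R\Omega)
  \le\sum_jE_{\alpha_j}(\kappa/H).
\]
Thus the sector model gives the energy of a macroscopic polygon made of a fixed
material, up to the factor $1+\delta(\kappa)$. The sum is negative in the window
$\kappa/\Theta_0<H<\kappa/\min_j\lambda(\alpha_j)$, which is non-empty
by~\cite{KS}.

\subsection{Dependence on the applied field.}

For every $\bc\in\Y$,
\begin{equation}\label{eq:lipschitz}
  \abs[\Big]{\sqrt{\abs{E(\A+\bc)}}-\sqrt{\abs{E(\A)}}}
  \le\sqrt{\delta(\kappa)}\,\norm{\curl\bc}_2 .
\end{equation}
To see this, substitute $\ba-t\bc$ for $\ba$ in the functional with applied
potential $\A+t\bc$. Only the last integral then depends on $t$. It follows that
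$E(\A+t\bc)-t^2\norm{\curl\bc}_2^2$ is concave in $t$. Wherever the derivative
exists,
\[
  \frac{\dd}{\dd t}E(\A+t\bc)=-2\int F\curl\bc ,
\]
where $F$ is the induced field of a minimizer for $\A+t\bc$. By~\eqref{eq:Fs}
with $s=1$, we have $\norm F_2^2\le\delta(\kappa)\abs{E(\A+t\bc)}$, after
increasing $C$ if necessary. Integrating in $t$ gives~\eqref{eq:lipschitz}.

For example, let $\Omega$ be simply connected and let the field be uniform. If
the normal state is a minimizer at the field $H'$, choose
$\curl\bc=\kappa(H-H')\mathbf 1_\Omega$. Then, for every $H$,
\[
  \abs{E(H)}\le\frac12(\log\kappa+C)^2\,\abs\Omega\,(H-H')^2 .
\]
The energy thus vanishes at least quadratically at the third critical field,
with a constant that does not depend on the shape of the sample.

\subsection{Possible extensions and related problems.}

We have not computed $C_0$ and $\kappa_0$. In three dimensions we obtain the
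optimal order but not the optimal constant. We expect the constant to be
$\frac12$ again. A proof along the lines of Section~\ref{sec:field} would
require vortex loops adapted to a field that varies on many scales.

Our results reduce the energy of the full system to that of the scalar
functional, and they leave the spectral theory of the latter untouched. In
particular, they do not decide whether the lowest magnetic Neumann eigenvalue of
a simply connected domain increases with the field at every field strength. This
question is raised in~\cite{LS}, where it is settled for the disk.

\begin{thebibliography}{99}

\bibitem{AH}
Y. Almog and B. Helffer, \emph{The distribution of surface superconductivity
along the boundary: on a conjecture of X.~B. Pan}, SIAM J. Math. Anal.
\textbf{38} (2007).

\bibitem{Attar}
K. Attar, \emph{The ground state energy of the two dimensional Ginzburg--Landau
functional with variable magnetic field}, arXiv:1312.3569.

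\bibitem{Bog}
M.~E. Bogovski\u\i, \emph{Solution of the first boundary value problem for the
equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR
\textbf{248} (1979).

\bibitem{BF}
V. Bonnaillie-No\"el and S. Fournais, \emph{Superconductivity in domains with
corners}, Rev. Math. Phys. \textbf{19} (2007).

\bibitem{CDGP}
S.~J. Chapman, Q. Du, M.~D. Gunzburger, and J.~S. Peterson, \emph{Simplified
Ginzburg--Landau models for superconductivity valid for high kappa and high
fields}, Adv. Math. Sci. Appl. \textbf{5} (1995).

\bibitem{CLMS}
R. Coifman, P.-L. Lions, Y. Meyer, and S. Semmes, \emph{Compensated compactness
and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993).

\bibitem{CG}
M. Correggi and E.~L. Giacomelli, \emph{Effects of corners in surface
superconductivity}, Calc. Var. Partial Differential Equations \textbf{60} (2021).

\bibitem{FS}
C. Fefferman and E.~M. Stein, \emph{$H^p$ spaces of several variables}, Acta
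Math. \textbf{129} (1972).

\bibitem{FH06}
S. Fournais and B. Helffer, \emph{On the third critical field in
Ginzburg--Landau theory}, Comm. Math. Phys. \textbf{266} (2006).

\bibitem{FHbook}
S. Fournais and B. Helffer, \emph{Spectral methods in surface
superconductivity}, Birkh\"auser, Boston, 2010.

\bibitem{FK}
S. Fournais and A. Kachmar, \emph{The ground state energy of the three
dimensional Ginzburg--Landau functional. Part I: Bulk regime}, arXiv:1109.1287.

\bibitem{HKPV}
J.~B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag, \emph{Zeros of Gaussian
analytic functions and determinantal point processes}, Amer. Math. Soc.,
Providence, 2009.

\bibitem{Hy}
T.~P. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with
applications to the Jacobian operator}, J. Math. Pures Appl. \textbf{156} (2021).

\bibitem{KS}
A. Kachmar and M. Sundqvist, \emph{Bound states for the magnetic Neumann
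Laplacian in planar sectors}, arXiv:2607.12600.

\bibitem{LM}
L. Lassoued and P. Mironescu, \emph{Ginzburg--Landau type energy with
discontinuous constraint}, J. Anal. Math. \textbf{77} (1999).

\bibitem{LS}
C. L\'ena and M. Sundqvist, \emph{Monotonicity and the de Gennes bound for the
magnetic Neumann Laplacian in the disk}, arXiv:2609.08774.

\bibitem{NR}
M.~S. Narasimhan and S. Ramanan, \emph{Existence of universal connections},
Amer. J. Math. \textbf{83} (1961).

\bibitem{SSbook}
E. Sandier and S. Serfaty, \emph{Vortices in the magnetic Ginzburg--Landau
model}, Birkh\"auser, Boston, 2007.

\end{thebibliography}

\end{document}
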